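\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[width=14cm,height=21cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\JJ}{\mathbb J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\del}{\partial}
\renewcommand{\O}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{\Large\sffamily Global algebraic models for generalized complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\renewcommand{\abstractname}{\vspace{-7ex}}

\begin{abstract}
Near its complex locus, a generalized complex 4-manifold is equivalent to a holomorphic Poisson surface. We give a criterion for this to hold globally. Suppose that $b_1=0$ and that the complex locus is a connected curve, possibly singular or non-reduced, supporting a divisor of positive square. If the class of the symplectic form extends across this curve, then the manifold is a rational Poisson surface up to symplectic blow-up. Conversely, each such rational surface for which the class does not extend has infinitely many non-algebraic counterparts. As an application, we determine where the global Torelli theorem holds for the projective plane, and find infinitely many deformation classes of generalized complex structures on it.
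\end{abstract}

\section{Introduction}

A generalized complex structure $\JJ$ can be specified by its canonical bundle, a line bundle $K\subset\wedge^\bullet T^*M\otimes\C$ of nondegenerate pure spinors which is integrable with respect to a closed real 3-form $H$ \cite{Hit,Gua}. A real 2-form $B$ acts by the gauge transformation $K\mapsto e^B\wedge K$, which alters $H$ by $dB$. We call structures isomorphic if they differ by a gauge transformation and a diffeomorphism. For a symplectic form $\omega$, the line $K$ is spanned by $e^{i\omega}$. A holomorphic Poisson structure $\sigma=f\,\del_x\wedge\del_y$ on a complex surface gives the structure $\JJ_\sigma$ spanned by
\begin{equation}\label{model}
f+dx\wedge dy=f\,e^{\Omega_\sigma},\qquad \Omega_\sigma=\frac{dx\wedge dy}{f}.
\end{equation}
We write $\omega_\sigma=\Im\Omega_\sigma$.

In this paper $M$ is a closed connected 4-manifold and $\JJ$ is generically symplectic. Thus $K$ is spanned by $e^{B+i\omega}$ on a dense open set $M^\circ$, where $\omega$ is a symplectic form independent of the gauge. The complement $D=M\setminus M^\circ$ is the \emph{complex locus}. Bailey \cite{Bai} proved that \eqref{model} describes $\JJ$ near each point of $D$, and Bailey and Gualtieri \cite{BG} proved that the resulting analytic structure on $D$ is canonical. Bailey, Cavalcanti and van der Leer Dur\'an then obtained a single model along all of $D$.

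\begin{thm}[{\cite[Theorem 1]{BCL}}]\label{nbhd}
On some neighbourhood $U$ of $D$, the structure $\JJ$ is gauge equivalent to a holomorphic Poisson structure.
\end{thm}

In particular $D$ is an effective divisor, dual to $-c_1(K)$. The theorem leaves open the question of when $\JJ$ is holomorphic Poisson on all of $M$. This can fail, since $M$ may have no complex structure \cite{CG1}. The positive answers known to us are perturbative: the small deformations of the complex manifold $\CP^2$ are Poisson \cite{Gua}, and being holomorphic Poisson is an open condition when $H^{0,2}=0$ \cite{BCL}. Even on $\CP^2$, whose complex structure \cite{Yau} and symplectic structure \cite{Gro,Tau} are essentially unique, it seems not to have been known whether there are other examples.

Our answer involves two conditions. We call $D$ \emph{big} if it is connected and some combination of its components has positive square. This holds, for instance, if $D$ is connected and $c_1(K)^2>0$. The \emph{residue class} of a closed 2-form $\omega$ on $M^\circ$ is the coboundary
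\[
r(\omega)\in H^3(M,M^\circ;\R)\cong H_1(D;\R).
\]
It is the obstruction to extending $[\omega]$ across $D$, and it depends only on the germ of $\omega$ along $D$.

We prove in Theorem~\ref{main} that if $b_1(M)=0$, $D$ is big and $r(\omega)=0$, then $(M,\JJ)$ is a rational Poisson surface, up to symplectic blow-ups in $M^\circ$. This is a counterpart of Kodaira's theorem that a surface with a divisor of positive square is projective. Theorem~\ref{exotic} shows that the condition on $r$ is sharp at every rational Poisson surface with big divisor. Finally, we attach a cubic form to each generically symplectic structure on $\CP^2$ with $c_1(K)\neq0$. We prove in Theorem~\ref{plane} that a cubic belongs either to exactly one isomorphism class or to infinitely many deformation classes. We do not classify the structures with $r\ne0$, nor those on $\CP^2$ with $c_1(K)=0$.

When $D$ is smooth or nodal, the description of $\JJ$ by a symplectic form with poles, and the use of Moser's method for such forms, appear in \cite{CG2,CKW}; see \cite{CG2,CW} for the passage to closed symplectic manifolds in the stable case. The closest symplectic results are those of Li and Mak \cite{LM} and of Li and Ning \cite{LN}, who deform certain normal crossing symplectic divisors to algebraic ones. We need a deformation which allows arbitrary singularities and fixes $D$ as a scheme, and we construct it in Appendix~\ref{app}.

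\section{Deformations with a fixed pole}

Fix $U$ as in Theorem~\ref{nbhd}, with its complex structure $I$ and meromorphic form $\Omega=dx\wedge dy/f$, so that $\omega=\Im\Omega$ on $U\setminus D$. We shrink $U$ whenever convenient. Let $C_i$ be the irreducible components of $D$. We regard $D$ as a scheme, so every point of a multiple component counts as singular.

The residue $\Res\Omega$ trivializes the dualizing sheaf of $D$. If $\gamma$ is a loop in the smooth locus of $D$, the integral of $\omega$ over the normal circle bundle along $\gamma$ is
\begin{equation}\label{tube}
\pm2\pi\Re\int_\gamma\Res\Omega .
\end{equation}
These periods vanish if $r(\omega)=0$, and they determine $r(\omega)$ if $D$ is smooth or nodal.

Call a symplectic form $\omega'$ on $M^\circ$ \emph{polar} if $\omega'-\Im\Omega$ extends smoothly across $D$. Let $\chi$ be a cutoff function supported in $U$ and equal to $1$ near $D$. By \eqref{model}, the line spanned by $\exp(\chi\Re\Omega+i\omega')$ extends to a generalized complex structure $\JJ(\omega')$ on $M$. Its isomorphism class depends only on $\omega'$ and on $\Omega$ modulo smooth forms, and $\JJ(\omega)\cong\JJ$.

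\begin{lem}\label{moser}
Let $\omega_t$ be polar forms such that $\omega_t-\omega_0$ is a smooth family on $M$. If $[\omega_t]\in H^2(M^\circ;\R)$ is constant, then the structures $\JJ(\omega_t)$ are isomorphic.
\end{lem}

\begin{proof}
The form $\dot\omega_t$ is smooth on $M$ and exact on $M^\circ$, so its class is a combination of the $[C_i]$. Hence $\dot\omega_t=d\alpha_t$, where locally $\alpha_t$ differs by a smooth form from $\sum a_i(t)\Im(df_i/f_i)$, and $f_i$ is an equation of $C_i$. Define $X_t$ on $M^\circ$ by $\iota_{X_t}\omega_t=\alpha_t$.

Locally, let $Z_t$ be the real vector field with $\iota_{Z_t}\Omega=\sum a_i(t)\,df_i/f_i$. Since $f_i$ divides $f$, it is smooth and tangent to $D$. The bivector $Q=(\Im\Omega)^{-1}$ is smooth and vanishes on $D$, and
\[
\omega_t^{-1}=Q\,\bigl(1+(\omega_t-\Im\Omega)Q\bigr)^{-1}.
\]
As $\alpha_t-\iota_{Z_t}\omega_t$ is smooth, we get $X_t=Z_t+Q\xi_t$ with $\xi_t$ smooth. Moreover $\iota_{Q\xi_t}\Omega$ is the $(1,0)$-form with imaginary part $\xi_t$. So $X_t$ is smooth on $M$ and tangent to $D$, and $\mathcal L_{X_t}\Omega$ is smooth. The flow of $-X_t$ pulls $\omega_t$ back to $\omega_0$ and changes $\chi\Re\Omega$ by a smooth form.
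\end{proof}

For the rest of this section, assume that $D$ is big. The Perron--Frobenius theorem, applied to the intersection matrix, gives a divisor $A=\sum a_iC_i$ with $a_i>0$ and $A\cdot C_i>0$ for all $i$. Then $\O(A)$ is ample on $D$, so it has a Hermitian metric whose curvature $\Theta$ is positive on $U$. Put $\tau=\log|s_A|^2$, where $s_A$ is the canonical section, so that $\Theta=-dd^c\tau$ off $D$. Take $\tau_1\ll0$ and a smooth convex function $v$ with $v'=-1$ near $-\infty$, with $v'<0$ below $\tau_1$, and with $v=0$ above $\tau_1$. Then
\[
\eta=dd^cv(\tau)=-v'\,\Theta+v''\,d\tau\wedge d^c\tau
\]
extends to a closed form on $M$. It is positive on the neighbourhood $\{\tau<\tau_1\}$ of $D$ and zero elsewhere. It is exact on $M^\circ$, and its class is a positive multiple of $[A]$.

A real 2-form $\beta$ is \emph{semipositive} if $\beta(w,Iw)\ge0$ for all $w$, and it \emph{tames} $I$ if the inequality is strict for $w\ne0$. Note that $\Im\Omega(w,Iw)=0$. If a polar form $\omega'$ is semipositive on $U\setminus D$, then $\omega'+L\eta$ tames $I$ wherever it differs from $\omega'$. Lemma~\ref{moser} therefore gives
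\begin{equation}\label{free}
\JJ(\omega'+L\eta)\cong\JJ(\omega')\qquad\text{for all }L\ge0.
\end{equation}

\begin{lem}\label{paste}
For $t\in[0,1]$, let $\omega_t$ be symplectic forms on $M^\circ$ and let $\gamma_t=\omega_t+d\lambda_t$ on $U\setminus D$, all smooth in $t$. Suppose that $\omega_t$ and $\gamma_t$ are semipositive on $U\setminus D$. Let $\chi$ be a cutoff function equal to $1$ near $D$ and supported in $\{\tau<\tau_0\}$, where $\tau_0<\tau_1$. For large $L$, every form on the segment from $\omega_t$ to
\[
\hat\omega_t=\omega_t+d(\chi\lambda_t)+L\eta
\]
is symplectic, cohomologous to $\omega_t$, and semipositive on $U\setminus D$. Near $D$ we have $\hat\omega_t=\gamma_t+L\Theta$.
\end{lem}

\begin{proof}
We have $\hat\omega_t=(1-\chi)\omega_t+\chi\gamma_t+d\chi\wedge\lambda_t+L\eta$. The third term has compact support in the set where $\eta$ is positive. So for large $L$ the form $\hat\omega_t$ tames $I$ on that set, and it equals $\omega_t$ elsewhere.
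\end{proof}

Suppose that $r(\omega_t)=0$. Then we may take $\gamma_t$ to be smooth on $U$, making it semipositive by adding a multiple of $\Theta$. In this case $\hat\omega_t$ is a symplectic form on $M$ taming $I$ near $D$, which we call a \emph{compactification} of $\omega_t$. It has $c_1\cdot C_i=D\cdot C_i$, so $c_1\cdot A>0$, and we take $L$ so large that $c_1\cdot[\hat\omega_t]>0$. By a theorem of Liu \cite{Liu} and Ohta and Ono \cite{OO}, a closed symplectic 4-manifold with this property is a blow-up of a rational or ruled surface. If $b_1=0$ it is rational, and in particular $b^+=1$.

We can therefore use the relative inflation theorem of McDuff and Opshtein.

\begin{thm}[{\cite[Theorem 1.2.12]{MO}}]\label{infl}
Let $F_t$ be a path of symplectic forms on a rational 4-manifold. Let $\mathcal S$ be a finite union of embedded surfaces which are symplectic for every $F_t$ and meet transversally and $F_0$-orthogonally. If $[F_0]=[F_1]$ and $F_0=F_1$ near $\mathcal S$, then $F_0$ and $F_1$ are joined by cohomologous symplectic forms which equal $F_0$ near $\mathcal S$.
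\end{thm}

Call a path of symplectic forms on $M^\circ$ \emph{admissible} if its members have zero residue class and are semipositive on a fixed punctured neighbourhood of $D$.

\begin{thm}\label{defiso}
Let $b_1(M)=0$ and let $D$ be big. If two polar forms $\omega_0,\omega_1$ are cohomologous on $M^\circ$ and are joined by an admissible path $\omega_t$, then $\JJ(\omega_0)\cong\JJ(\omega_1)$.
\end{thm}

\begin{proof}
We first make the class constant along the path. Blow up singular points until the support of the divisor is a simple normal crossing curve $\mathcal S$. The form $\Omega$ has a pole on each exceptional curve, so the new divisor is big and $M^\circ$ is unchanged. Compactify the $\omega_t$ on this blow-up, taking $\gamma_0=\gamma_1$. We may choose $\Theta$ so that the branches at each node are orthogonal, and $\gamma_0$ to be a multiple of $\Theta$ near the nodes.

The class $N=[\hat\omega_1-\hat\omega_0]$ vanishes on $M^\circ$, so it is a combination of components of $\mathcal S$. It also vanishes on each of these components. Thus $N^2=N\cdot A=0$, and $N=0$ because $b^+=1$. Theorem~\ref{infl} joins $\hat\omega_0$ to $\hat\omega_1$. Adding the two segments from Lemma~\ref{paste}, we get an admissible path from $\omega_0$ to $\omega_1$ with constant class on $M^\circ$.

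Now return to $M$, and apply Lemma~\ref{paste} to the new path with $\gamma_t=(1-t)\omega_0+t\omega_1$ and $\lambda_0=\lambda_1=0$. This gives a path of cohomologous polar forms from $\omega_0+L\eta$ to $\omega_1+L\eta$. Lemma~\ref{moser} and \eqref{free} finish the proof.
\end{proof}

\section{Algebraic structure from symplectic deformation}

To compare $M$ with an algebraic surface we need diffeomorphisms that preserve the pole of $\Omega$. Let $D$ and $D'$ be effective divisors in complex surfaces. Call a diffeomorphism $\Phi$ \emph{adapted} if $\Phi(D)=D'$ and, near each point of $D$ and in holomorphic coordinates,
\[
\Phi=\phi+fv .
\]
Here $\phi$ is a local biholomorphism with $\phi^*D'=D$, the function $f$ is an equation of $D$, and $v$ is smooth with values in $\C^2$. Adapted maps are closed under composition and inversion. They have complex linear derivative along $D$, and the maps $\phi$ glue to an isomorphism of schemes $D\to D'$.

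The next lemma is a version of the uniqueness of the analytic structure on $D$ \cite{BG} that also keeps track of the residue.

\begin{lem}\label{adapted}
Let $\Omega,\Omega'$ be meromorphic 2-forms with divisors $-D,-D'$, and let $\Phi$ be a diffeomorphism with $\Phi(D)=D'$. Then $\Phi^*\Omega'-\Omega$ is smooth if and only if $\Phi$ is adapted and identifies $\Res\Omega$ with $\Res\Omega'$.
\end{lem}

\begin{proof}
Suppose that $\Phi$ is adapted, and use $\phi$ to identify the two surfaces locally. Write $\Omega'=dx\wedge dy/f$ and $\Phi=(x+fa,\,y+fb)$. Then $f\circ\Phi=uf$, where $u\equiv1+af_x+bf_y$ modulo $f$. Also $\Phi^*(dx\wedge dy)\equiv u\,dx\wedge dy$ modulo $f$, so $u\neq0$ on $D$. Hence $\Phi^*\Omega'-\phi^*\Omega'$ is smooth. The meromorphic form $\phi^*\Omega'-\Omega$ is smooth exactly when the residues agree.

It remains to show that $\Phi$ is adapted if $\beta=\Phi^*\Omega'-\Omega$ is smooth. Pulling back coordinates $x',y'$ and an equation $f'$ of $D'$, we have
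\[
f\,dx'\wedge dy'=f'(dx\wedge dy+f\beta).
\]
So $f'/f$ is a smooth unit near $D$. Wedging with $dx'$ shows that $\bar\del x'=f\mu$ with $\mu$ smooth and $\bar\del$-closed, and likewise for $y'$. The Dolbeault lemma gives $\Phi=\phi+fv$ with $\phi$ holomorphic, and we may take $v=0$ at the point in question. Then $\phi$ is a local biholomorphism with $\phi^*D'=D$.
\end{proof}

\begin{defn}
An \emph{anticanonical pair} consists of a closed symplectic 4-manifold $(M,F)$ with $b_1=0$, a complex structure $I$ on an open subset, and a compact, big, singular divisor $D$ in that subset, such that $F$ tames $I$ along $D$ and $c_1(F)=[D]$.

A \emph{model} for the pair is a rational surface $Y$ with an anticanonical divisor $D'$ and an adapted diffeomorphism $\Phi:M\to Y$, such that $F$ is joined to the pullback of a K\"ahler form by symplectic forms taming $I$ along $D$.
\end{defn}

The following theorem is proved in Appendix~\ref{app}.

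\begin{thm}\label{pairs}
Every anticanonical pair has a model.
\end{thm}

Since $H^1(Y,K_Y)=0$, the only global functions on $D'$ are constants. So if $\Omega$ has divisor $-D$, there is a unique Poisson structure $\sigma$ on $Y$ with divisor $D'$ whose residue corresponds to $\Res\Omega$. By Lemma~\ref{adapted}, the form $\Phi^*\omega_\sigma$ is polar. We adjust its class by moving blown-up points, as in Looijenga's work on the period map \cite{Loo}.

\begin{lem}\label{periods}
For any polar form $\omega$, the model may be chosen so that $[\Phi^*\omega_\sigma]=[\omega]$ in $H^2(M^\circ;\R)$.
\end{lem}

\begin{proof}
Suppose first that $Y$ is neither of the Hirzebruch surfaces $\FF_0,\FF_2$. Then $Y$ is a blow-up of $\CP^2$ or of some $\FF_n$ with $n\ge3$. On these surfaces the components of an anticanonical divisor span $H^2$ over $\R$, and blowing up a singular point of the divisor preserves this property. All centres lie on the divisor, and those at singular points may be taken first.

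So $Y$ is obtained from a surface $Y_0$ with this spanning property by blowing up smooth points $p_1,\dots,p_k$ on successive proper transforms of the divisor. We identify these transforms with $D'$. The exceptional classes $E_j$ span the image of $H^2(Y;\R)$ in $H^2(Y\setminus D';\R)$, and this image contains $[\omega]-[\Phi^*\omega_\sigma]$.

Move the $p_j$ along arbitrary paths in the smooth locus of $D'$, allowing collisions. We obtain a smooth family of projective Poisson surfaces, all containing $D'$ with the same residue. On the total space over the manifold of all $(p_1,\dots,p_k)$, patch together local holomorphic connections which are trivial on $D'$. Parallel transport is adapted, by the computation in Section~\ref{localfacts}. So every member of the family is a model.

A 2-cycle $\Gamma\subset Y\setminus D'$ projects to a cycle in $Y_0$ meeting the divisor at $p_j$ with multiplicity $\Gamma\cdot E_j$. Moving $p_j$ adds that many tubes around its path. Hence $[\Omega_\sigma]$ changes by
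\[
\pm2\pi i\sum_j\Bigl(\int_{p_j(0)}^{p_j(1)}\Res\Omega_\sigma\Bigr)E_j .
\]
This holds first for distinct points, and then in general by continuity. By adjunction, each component of the smooth locus of the singular curve $D'$ is $\C$ or $\C^*$, with residue $dx$ or $c\,dx/x$ respectively. So the integrals take arbitrary complex values, and we can reach $[\omega]$.

If $Y$ is $\FF_0$ or $\FF_2$, blow up a singular point of $D$, apply the above, and blow down again, using Lemmas~\ref{up} and~\ref{down}. The isotopies in those lemmas change neither the residue nor the class on $M^\circ$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $(M,\JJ)$ be a closed generically symplectic generalized complex 4-manifold with $b_1(M)=0$, big complex locus, and $r(\omega)=0$. Then there is a rational surface $Y$ with a holomorphic Poisson structure $\sigma$ such that $(M,\JJ)$ is obtained from $(Y,\JJ_\sigma)$ by finitely many symplectic blow-ups in the symplectic locus.
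\end{thm}

\begin{proof}
Let $F=\omega+d(\chi\lambda)+L\eta$ be a compactification of $\omega$, and put $Z=[D]-c_1(F)$. Then $Z\cdot C_i=0$ for all $i$.

Suppose that $Z\ne0$, and choose an $F$-tame almost complex structure $J$ equal to $I$ on $\{\tau\le\tau_0\}$. We have $Z^2+c_1\cdot Z=Z\cdot D=0$. On a rational manifold this implies, by the wall crossing formula and Taubes' theorem, that $Z$ or $-c_1-Z$ is a nonnegative combination of $J$-holomorphic curves (see \cite{Tau} and \cite[\S2.1]{MO}). The second class is $-[D]$, which has negative area, so $Z$ is such a combination.

Each $J$-curve has nonnegative intersection with $A$, and the intersection is positive if the curve meets $D$. As $A\cdot Z=0$, the curves in $Z$ miss $D$, and they have negative square since $b^+=1$. Also $c_1\cdot Z=-Z^2>0$, so one of them has $c_1>0$. By adjunction it is an embedded sphere of square $-1$. It avoids $\{\tau<\tau_0\}$, by the maximum principle for the strictly plurisubharmonic function $-\tau$. It is therefore symplectic for $\omega+L\eta$. By \eqref{free} we may blow it down, which preserves the hypotheses. By induction on $b_2$ we may assume that $Z=0$.

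The divisor $D$ is singular, since otherwise it would be an elliptic curve and the periods \eqref{tube} could not all vanish. So $(M,D,F)$ is an anticanonical pair. Choose a model as in Lemma~\ref{periods}, with K\"ahler form $F_Y$. Let $\eta'$ be the analogue of $\eta$ on $Y$, and put
\[
\omega_1=\Phi^*(\omega_\sigma+L\eta').
\]
This form is polar and cohomologous to $\omega$. For large $L$ it tames $I$ near $D$, because $\Phi^*\eta'$ does. Join $\omega$ to $F$ by a segment, $F$ to $\Phi^*F_Y$ by the path in the definition of a model, and $\Phi^*F_Y$ to $\omega_1$ by a segment. The interior of the last segment is symplectic because it tames the complex structure of $Y$. The resulting path is admissible. Theorem~\ref{defiso}, Lemma~\ref{adapted} and \eqref{free} give $\JJ\cong\JJ(\omega_1)\cong\JJ_\sigma$.
\end{proof}

\begin{cor}
Suppose that $b_1(M)=0$ and $c_1(K)^2>0$, that the curve $D$ is connected and simply connected, and that $M^\circ$ contains no symplectic sphere of square $-1$. Then $\JJ$ is holomorphic Poisson, and it is part of a generalized K\"ahler structure.
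\end{cor}

\begin{proof}
Here $H_1(D)=0$, so Theorem~\ref{main} applies. Goto \cite{Goto} proved that on a compact K\"ahler manifold $\JJ_{t\sigma}$ is part of a generalized K\"ahler structure for small $t>0$. Rescaling $T^*Y$ by a constant gives the same for $\JJ_\sigma$.
\end{proof}

\section{Examples}

Inequivalent structures on a fixed 4-manifold have been produced by adding components to the complex locus \cite{GH,TY}. Our examples leave the germ along $D$ unchanged, and we distinguish them by a relative Chern class.

Write a generator of $K$ on $M^\circ$ as $e^{B+i\omega}$, and choose an $\omega$-compatible almost complex structure on $M^\circ$. By \eqref{model}, near $D$ the forms $B$ and $\omega$ span a positive definite plane for the wedge product. Since the real $(1,1)$-forms have signature $(1,3)$, the component $B^{2,0}$ is nonzero wherever this holds. So $B^{2,0}$ is a section of $\wedge^{2,0}T^*M^\circ$ with compact zero set, and it has an Euler class
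\[
\kappa(\JJ)\in H^2_c(M^\circ;\Z)=H^2(M,D;\Z).
\]
By homotopy invariance, $\kappa$ does not depend on the gauge or on the almost complex structure. For $\JJ_\sigma$ the section has no zeros, so $\kappa(\JJ_\sigma)=0$.

We change $\kappa$ by the rim surgery of Fintushel and Stern \cite{FS1}. The point is that a nonzero residue class makes a rim torus symplectic, so that the surgery can be done symplectically with a fibred knot, as in \cite{FS2}.

\begin{thm}\label{exotic}
Let $\sigma\ne0$ be a Poisson structure on a rational surface $Y$ with $r(\omega_\sigma)\neq0$. Then $Y$ carries pairwise non-isomorphic generalized complex structures $\JJ_g$, for $g\ge1$, each isomorphic to $\JJ_\sigma$ near its complex locus. None of them is a holomorphic Poisson surface or a symplectic blow-up of one.
\end{thm}

\begin{proof}
Since $H_1(D;\R)\ne0$, we have $h^0(K_Y+D_{\rm red})=h^1(\O_{D_{\rm red}})>0$. So $D$ is reduced. It is connected, has trivial dualizing sheaf and is not simply connected, so it is an elliptic curve or a nodal cycle of rational curves.

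In either case the smooth locus contains an embedded loop $\gamma$ along which $\Re\Res\Omega_\sigma$ is nowhere zero. On an elliptic curve we take a suitable closed geodesic. On a component $\C^*$ of a cycle we take a round circle, using \eqref{tube}. Let $T$ be the normal circle bundle over $\gamma$, with angle $\theta$. As its radius tends to zero, $\omega_\sigma|_T$ tends to $\pm d\theta\wedge\Re\Res\Omega_\sigma$. So for small radius $T$ is a symplectic torus.

A tubular neighbourhood of $\gamma$ is $S^1\times B^3$. In it $D$ is the product of $S^1$ with a diameter, and $T=S^1\times m$ for an unknotted circle $m$. By the symplectic neighbourhood theorem, $T$ has a neighbourhood $S^1\times m\times D^2$ with a product symplectic form, which we frame by the Seifert framing of $m$.

Take a fibred knot of genus $g$, with page $P$ and exterior $X_g$. Choose its monodromy to preserve an area form and to be the identity near $\del P$. Replace the disc bundle $m\times D^2\to m$ by the $P$-bundle $X_g\to m$. The sum of the area forms of $T$ and $P$ is symplectic on $S^1\times X_g$, so we obtain a polar form, and a structure $\JJ_g$, on a new manifold. The replacement glues the longitude of the knot to the meridian of $m$, and its meridian to the longitude of $m$. It therefore turns $B^3$ into a ball again, and the new manifold is diffeomorphic to $Y$.

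We compute $\kappa(\JJ_g)$ by extending the old nonvanishing section over $S^1\times X_g$. There the canonical bundle is the vertical cotangent bundle, tensored with a trivial bundle pulled back from $T$. The old section extends over $T\times D^2$, so up to homotopy it is a section from $T$ times the standard coframe of $D^2$. The obstruction is therefore pulled back from $H^2(X_g,\del X_g)=\Z$. Its value on the page is $\chi(D^2)-\chi(P)=2g$, where $\chi$ denotes the Euler characteristic. Thus
\begin{equation}\label{kappa}
\kappa(\JJ_g)=2g\,[T],\qquad \kappa(\JJ_g)\cdot[\omega]=2g\int_T\omega_\sigma\neq0,
\end{equation}
where $[T]$ is dual to a parallel copy of $T$. The second formula distinguishes the $\JJ_g$ from each other and from holomorphic Poisson structures. Finally, $\kappa$ takes the value $-1$ on any exceptional sphere in the symplectic locus. As $T$ is null-homologous in $Y$, there is no such sphere.
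\end{proof}

Since $H^3(Y)=0$, all these structures may be taken with $H=0$.

\section{The Torelli problem for the projective plane}

Let $M$ have the integral homology of $\CP^2$, and suppose that $c_1(K)\ne0$. We do not assume that $D$ is connected.

Choose a positive $(1,1)$-form $\beta$ on $U$, and put $R=(1+\omega^{-1}\beta)^{1/2}$ near $D$. This is a smooth automorphism of $TM$, equal to $1$ along $D$, with $R^*\omega=\omega+\beta$. So $J=RIR^{-1}$ is smooth, equals $I$ along $D$, and satisfies
\begin{equation}\label{unif}
\omega(w,Jw)\ge c\,|w|^2
\end{equation}
for a smooth metric on $M$ and some $c>0$. Extend $J$ to an $\omega$-tame structure on $M^\circ$.

The signature formula gives $c_1(J)=3h$, where $h$ is a generator with $h^2=1$. Since $c_1(J)\cdot C_i=D\cdot C_i$ and $[D]\ne0$, we have $[D]=3h$. Call $h\cdot C_i$ the degree of $C_i$. By positivity of intersections, the nonzero degrees have the same sign, and so are positive. Hence $D=D_0\sqcup D_1$, where $D_0$ is connected of degree 3 and has components of positive degree, while the components of $D_1$ are null-homologous.

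\begin{lem}\label{cubic}
There is a Poisson structure $\sigma$ on $\CP^2$ and an isomorphism from $D_0$ to its divisor which preserves residues and degrees. Up to projective equivalence, $\sigma$ depends only on the isomorphism class of $\JJ$.
\end{lem}

\begin{proof}
Choose a line bundle $\mathcal L$ on $D_0$ with degree $h\cdot C_i$ on each $C_i$. By adjunction, subdivisors $G$ of degree $1,2,3$ have arithmetic genus $0,0,1$. So $\deg\mathcal L|_G\ge2p_a(G)+1$ for every $G$, and this implies that $\mathcal L$ is very ample \cite[Theorem 1.1]{CFHR}. The sheaf $\mathcal L^{-1}$ is filtered by line bundles of negative degree on the $C_i$. Hence $h^1(\mathcal L)=h^0(\mathcal L^{-1})=0$ and $h^0(\mathcal L)=3$. Thus $\mathcal L$ embeds $D_0$ as a plane cubic, and the residue fixes the scale of $\sigma$.

By Lemma~\ref{adapted}, only the choice of $\mathcal L$ remains to be considered. The local holomorphic vector fields $\xi$ with $\iota_\xi\Omega_\sigma=df/f$ restrict to a global vector field on the cubic. Its complex flow preserves the residue, so by duality it acts trivially on $H^1(\O_{D_0})$. The possible $\mathcal L$ form a torsor over the connected one-dimensional group $\mathrm{Pic}^0(D_0)$, and the flow acts on this torsor by translations. So the action is transitive or trivial.

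If it were trivial, the flow would be projective, and $\xi$ would agree on the cubic with a vector field $w$ on $\CP^2$. Then $\iota_w\Omega_\sigma$ would be a global 1-form with the same polar part as $df/f$, contradicting the residue theorem on a general line. So the action is transitive, and all choices of $\mathcal L$ give equivalent $\sigma$.
\end{proof}

We call $\sigma\in H^0(\CP^2,\O(3))$ the \emph{cubic} of $\JJ$. Note that $r(\omega_\sigma)=0$ if and only if $\omega_\sigma$ is exact. By \eqref{tube}, this happens in exactly two cases: the cubic has a singular point that is not a node, or it is nodal and $\Omega_\sigma$ has leading term $c\,dx\wedge dy/xy$ with $c$ real.

\begin{thm}\label{plane}
Let $\sigma\ne0$ be a Poisson structure on $\CP^2$.
\begin{enumerate}
\item If $\omega_\sigma$ is exact, every $(M,\JJ)$ with cubic $\sigma$ is isomorphic to $(\CP^2,\JJ_\sigma)$.
\item Otherwise, the structures on $\CP^2$ with cubic $\sigma$ meet infinitely many deformation classes that contain no symplectic or holomorphic Poisson structure.
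\end{enumerate}
\end{thm}

\begin{proof}
For the first part, the residue class vanishes along $D_0$ by \eqref{tube}. By Theorem~\ref{main} and Lemma~\ref{cubic}, it suffices to show that $D_1$ is empty. We adapt McDuff's argument for ruled surfaces \cite{McD}.

Compactify $\omega$ along $D_0$ only, obtaining a symplectic form $F$ on $M\setminus D_1$. Change $J$ away from $D_1$ so that it is $F$-tame and equals $I$ near $D_0$. The singular cubic $D_0$ contains a line or is an irreducible rational cubic. So after blowing up points of $D_0$, and correcting $F$ as in Section~\ref{blow}, we have an embedded $J$-sphere $S$ of square zero that misses $D_1$. Denote the blow-up again by $M$.

Let $O$ be the union of the embedded $J$-spheres in $M\setminus D_1$ that are homologous to $S$ there. It is open by automatic transversality. These spheres have bounded area by \eqref{unif}, so every point of $\bar O$ lies on a connected Gromov limit. The components of $D_1$ are null-homologous $J$-curves, so each component of the limit lies in $D_1$ or misses it. Since $[S]\neq0$, the whole limit misses $D_1$. Hence $\bar O\cap D_1=\emptyset$.

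An irreducible limit is an embedded sphere by adjunction, and lies in $O$. In a reducible limit, each component is orthogonal to $[S]$ and meets another component, so it has negative square. There are only countably many curves of negative square, and their complement is connected and dense. The set $O$ is open and closed in this complement. So $\bar O=M$, and $D_1$ is empty.

\medskip
For the second part we use the structures $\JJ_g$ of Theorem~\ref{exotic}. By \eqref{kappa}, the largest integer dividing $\kappa(\JJ_g)$ is finite and at least $2g$. It suffices to show that the following condition is open and closed in a smooth family $\JJ_t$ with $c_1(K)\neq0$: the complex locus $D(t)$ is a connected curve, and $\kappa(\JJ_t)$ has a given finite divisibility.

Fix $s$ and let $t$ be close to $s$. If $\JJ_s$ is everywhere complex, then either so is $\JJ_t$, or $B_t$ and $\omega_t$ span a positive plane everywhere and $\kappa(\JJ_t)=0$. Otherwise $D(s)$ is a curve; let $N$ be a small regular neighbourhood of it. Then $D(t)$ lies in $N$ and is homologous there to $D(s)$. So if $D(s)$ is disconnected, so is $D(t)$.

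Suppose that $D(s)$ is connected, and take $\eta$ positive on $\bar N$. The complex structure at a point of $D(t)$ is determined by the degree two part of the spinor, so it is close to $I$. Hence $\eta$ is positive on $D(t)$. All components of $D(t)$ then have positive degree, and $D(t)$ is connected.

The map $H_1(D(t))\to H_1(N)$ is onto. This is clear if $D(s)$ is smooth or simply connected. If $D(s)$ is nodal, then $D(t)$ is isotopic to it outside small balls around the nodes. Inside each ball $D(t)$ connects its two boundary circles, because they have linking number one.

It follows that $H^1(N,D(t))=0$ and that $H^2(N,D(t))$ is torsion free. So $H^2(M,N)\to H^2(M,D(t))$ is injective with torsion free cokernel. It sends $\kappa(\JJ_s)$ to $\kappa(\JJ_t)$, because $B_t$ and $\omega_t$ span a positive plane on $N\setminus D(t)$. The two classes therefore have the same divisibility.
\end{proof}

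\appendix
\section{Models for anticanonical pairs}\label{app}

We prove Theorem~\ref{pairs} by reducing it, through blow-ups and blow-downs, to two kinds of ruled surface. The manifold underlying a pair is rational, since $c_1\cdot[F]=\int_DF>0$. Throughout, $J$ is an $F$-tame almost complex structure equal to $I$ near $D$.

\subsection{Adapted isotopies}\label{localfacts}

An isotopy of germs along $D$ extends to an ambient isotopy, and an isotopy through adapted maps takes a model to a model. We identify real vector fields with their $(1,0)$-parts, and use two sources of adapted maps.

First, consider a vector field that is locally $w+fv$, with $w$ holomorphic and tangent to $D$, and $v$ smooth. Its flow is adapted. Indeed, factoring out the flow of $w$ reduces us to the flow $h_t$ of a field $fv_t$. Then $f\circ h_t$ solves a linear equation, so it is a smooth multiple of $f$, and integration gives $h_t\equiv\mathrm{id}$ modulo $f$.

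Second, fix a smooth exponential map, defined near the zero section of $T^{1,0}U$, that is holomorphic on each fibre. Its inverse can be built by patching those given by holomorphic charts. The adapted germs inducing the identity on $D$ are the maps $\exp X$, with $X=fv$ locally, whose Jacobian
\[
u=1+df(v)
\]
does not vanish on $D$. Note that $u=1$ at the singular points of $D$.

\subsection{Blowing up and down}\label{blow}

Let $b:\tilde M\to M$ be the blow-up at $p\in D$, with exceptional curve $E$. We give it the divisor $\tilde D=b^*D-E$ and the form $b^*F+\varepsilon\vartheta$. Here $\vartheta$ is a curvature form for $\O(-E)$, supported near $E$ and positive on $E$, and $\varepsilon$ is small. If $p$ is singular, then $E\subset\tilde D$ and the result is again a pair.

Conversely, any embedded $J$-sphere $E$ of square $-1$ in a pair can be blown down. If $E\not\subset D$, it meets $D$ transversally at one smooth point, since $D\cdot E=1$. Extend the holomorphic structure on its normal bundle from a neighbourhood of that point to all of $E$. Then choose a tubular neighbourhood map that is complex linear along $E$ and holomorphic near the point. This extends $I$ to a tamed complex structure near $D\cup E$, and we change $J$ near $E$ to agree with it.

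In either case, contract $E$ holomorphically to a point $p$. The image of $D$ is big and singular. The form $F$ is exact on a punctured ball around $p$. Cut off a primitive there and add $L\eta$, where $\eta$ is supported in the region where $J$ is integrable. As in Lemma~\ref{paste}, for large $L$ the result tames $J$. Its blow-up and $F$ both tame $J$, so they are joined by a segment of symplectic forms. This construction also works for compact families of forms.

\begin{lem}\label{up}
If the pair $\tilde M$ is the blow-up of a pair $M$ that has a model, then $\tilde M$ has a model.
\end{lem}

\begin{proof}
Write $\Phi=\phi+fv$ near $p$, with $v(p)=0$. Cutting off $v$ in a ball of radius $\delta$ changes $\Phi$ by $O(\delta)$ in the $C^1$ norm. So after an adapted isotopy $\Phi$ is holomorphic near $p$, and it lifts to an adapted map between the blow-ups. We blow up the path of forms using a single small $\varepsilon$.
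\end{proof}

\begin{lem}\label{down}
If the blow-up of a pair $M$ at a singular point $p$ of $D$ has a model, then $M$ has a model.
\end{lem}

\begin{proof}
Let $\tilde\Phi:\tilde M\to\tilde Y$ be the model, and contract $\tilde\Phi(E)$ to obtain $(Y,D')$. Since $b_*\O(E)=\O$ and $R^1b_*\O(E)=0$, we have $b_*\O_{\tilde D}=\O_D$. So $\tilde\Phi$ induces an isomorphism $D\to D'$. Extend it near $p$ to a biholomorphism $\phi$, with lift $\tilde\phi$. We shall make $h=\tilde\phi^{-1}\tilde\Phi$ equal to the identity near $E$ by an adapted isotopy supported near $E$.

The map $h$ induces an automorphism $\alpha$ of $\tilde D$ near $E$ that commutes with $b$. We claim that $\alpha$ is the time one flow of a section $w$ of
\[
TE\otimes\O(E-\tilde D)|_E\cong\O_E .
\]
If $E$ has multiplicity one, then $\alpha$ is the identity on $\tilde D-E$. On $E$ it is a M\"obius map fixing the length two subscheme $E\cap(\tilde D-E)$, and every such map is a flow of the stated kind. If $E$ is multiple, use a chart $(x,t=y/x)$ in which $\tilde D$ has equation $xg=0$. The map $\alpha$ fixes $x$ and $y$, which generate the conormal bundle of $E$, so it fixes $E$ pointwise. Then $x(\alpha^*t-t)=0$, so $\alpha^*t-t$ lies in the square zero ideal $(g)/(xg)$. Thus $\alpha^*-1$ is a derivation of the stated kind.

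Extend $w$ locally to holomorphic fields $gw_j$, with $w_j$ tangent to $E$. These agree modulo the equation of $\tilde D$, and away from $E$ they are divisible by it. So they patch to a field supported near $E$ whose flow is adapted. After composing with this flow we have $\alpha=\mathrm{id}$, so $h=\exp X$.

Next we arrange that the Jacobian $u$ of $h$ has a logarithm on $E$ vanishing at the singular points of $\tilde D$. This is automatic unless $E$ has multiplicity one and meets $\tilde D-E$ in two points. In that case, run a flow of the above kind until $E$ has made one full turn. The flow acts trivially on the normal lines to $E$ at the two points, whereas the weights of a circle action on the normal bundle differ by $E^2=-1$. So a full turn changes the difference between the two values of $\log u$ by $\pm2\pi i$, and we can make this difference zero.

Using this logarithm, deform $X$ away from the singular points until $u$ is close to $1$ on $E$. Then scale $X$ to zero near $E$ with a cutoff function. The Jacobian stays nonzero throughout. Now $\tilde\Phi=\tilde\phi$ near $E$, so $\tilde\Phi$ descends to an adapted map $\Phi$.

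We may assume that the path of forms ends at the blow-up of $\Phi^*F_Y$, with $F_Y$ K\"ahler. Blow this path down. Its ends agree with $F$ and $\Phi^*F_Y$ outside a neighbourhood of $D$ on which all these forms tame $I$. Two segments complete the path.
\end{proof}

\subsection{Ruled pairs}

Suppose that $b_2(M)=2$. For every tame $J$ there is a smooth ruling of $M$ by $J$-spheres \cite[Propositions 2.1 and 2.2]{AM}. Moreover any embedded $J$-sphere of square zero is a fibre of such a ruling \cite{McD}, since reducible fibres would force $b_2>2$. The divisor $D$ has degree two on the fibres.

\begin{lem}\label{ruled}
Let $\Sigma$ and $S$ denote sections of the ruling, and $V$ a sum of fibres. The pair has a model in each of the following cases:
\begin{enumerate}
\item $D=2\Sigma+V$;
\item $D=\Sigma+S+V$, where $\Sigma$ and $S$ are disjoint, $\Sigma^2=0$, and $V$ consists of two distinct fibres.
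\end{enumerate}
\end{lem}

\begin{proof}
View the ruling as a retraction $\pi:M\to\Sigma$. It is holomorphic near $V$, because there $J$ is integrable and the fibres move in a holomorphic family. In the first case, choose a smooth section $S$ of the affine bundle $M\setminus\Sigma$ that is holomorphic near $V$.

Let $Y$ be the projective completion of the normal bundle $N$ of $\Sigma$. There is a unique diffeomorphism $\Phi:M\to Y$ over $\Sigma$ that is biholomorphic on fibres, sends $S$ to infinity, and sends $\Sigma$ to the zero section with normal derivative $1$. It is holomorphic near $V$. Take coordinates with $\Sigma=\{y=0\}$, and the induced coordinates on $N$. As $\Phi^{-1}$ is holomorphic in $y$,
\begin{equation}\label{taylor}
\Phi^{-1}(x,y)=(x+a(x)y,\ y)+y^2v
\end{equation}
with $a$ and $v$ smooth.

Let $F_Y$ be a K\"ahler form. In the second case $Y=\CP^1\times\CP^1$, and we take a product form. Then $\Phi^*F_Y$ tames $I$ along $D$. Along $\Sigma\cup V$ this holds because $d\Phi$ is complex linear. Along $S$ it holds because the form is a sum of two semipositive forms whose kernels are distinct complex lines.

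If $\nu$ is an area form on $\Sigma$, then $F+L\pi^*\nu$ tames $J$ for all $L\ge0$. For large $L$ the forms $(1-t)F+t\Phi^*F_Y+L\pi^*\nu$ are symplectic, being positive on the fibres, and the last of them is the pullback of a K\"ahler form. This gives the required path, and it shows that $D'=\Phi(D)$ is anticanonical. It remains to isotope $\Phi$ to an adapted map so that the pullback of $F_Y$ continues to tame $I$ along $D$.

In the first case, the forms $\bar\del a$ patch to a $(0,1)$-form with values in $T\Sigma\otimes N^{-1}$ that vanishes near $V$. The identity $D\cdot\Sigma=\Sigma^2+2$ shows that $T\Sigma\otimes N^{-1}(-V)$ has degree zero, so its $H^1$ vanishes. Hence $\bar\del a=\bar\del c$ for a smooth section $c$ of this bundle. Choose a vector field $W$ along $\Phi^{-1}$, supported close to $\Sigma$ and divisible by the equation of $\Sigma+V$, with $W\equiv c\,y\,\del_x$ modulo the equation of $D'$. The maps $\exp_{\Phi^{-1}}(-sW)$, for $s\in[0,1]$, agree on the support of $D'$ and have invertible complex linear derivative there. At $s=1$ the function $a$ in \eqref{taylor} is replaced by the holomorphic function $a-c$, so the map is adapted.

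In the second case, $\Phi$ is adapted except along $S$. The diffeomorphism $\pi|_S$ is holomorphic near the two points of $S\cap V$. The orientation preserving diffeomorphisms of a sphere that fix two points and are holomorphic near them form a connected group. So there is a path $g_s$ of such diffeomorphisms of $\Sigma$ with $g_0=\mathrm{id}$ and $g_1\circ\pi|_S$ biholomorphic. Put
\[
\Phi_s=\bigl(g_{s\chi(y)}(x),\,y\bigr)\circ\Phi ,
\]
where $\chi=0$ near $0$ and $\chi=1$ near $\infty$. These maps are adapted along $\Sigma\cup V$, and $\Phi_s^*F_Y$ tames $I$ along $S$ for the same reason as before. Near $y=\infty$, the map $\Phi_1^{-1}$ is holomorphic in $1/y$, and it is biholomorphic on $y=\infty$. So $\Phi_1$ is adapted along $S$ as well.
\end{proof}

\subsection{Proof of Theorem~\ref{pairs}}

On a non-minimal symplectic 4-manifold other than $\CP^2\#\overline{\CP}{}^2$, an exceptional class of least area contains an embedded $J$-sphere for every tame $J$ \cite[Lemma 1.2]{Pin}. So by Lemma~\ref{up} we may assume that $b_2\le2$.

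When $b_2=2$, an \emph{elementary transformation} blows up a singular point of $D$ and contracts the proper transform of the fibre through it. The ruling persists, because $J$ is changed only near that fibre. By Lemmas~\ref{up} and~\ref{down}, it is enough to find a model after such a transformation.

Suppose first that $b_2=2$ and $D$ contains a section. The horizontal part of $D$ is then $2\Sigma$, which is covered by Lemma~\ref{ruled}, or a sum $\Sigma+S$ of distinct sections. An elementary transformation at a point of $\Sigma\cap S$ lowers $\Sigma\cdot S$ by one, so we may assume that the sections are disjoint. By adjunction the vertical part $V$ then has $V\cdot\Sigma=2$. Transformations at points of $\Sigma\cap V$ or $S\cap V$ keep the sections disjoint, and allow us to reach $\Sigma^2=0$. If $V$ is reduced, we are in the second case of Lemma~\ref{ruled}. If $V$ is a double fibre, then $\Sigma$ and $S$ are fibres of a second ruling, for which we are in the first case.

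If $b_2=1$, blow up a singular point of $D$. The exceptional curve is a section contained in the divisor, so the previous paragraph and Lemma~\ref{down} apply.

Finally, suppose that $b_2=2$ and $D$ contains no section. After an elementary transformation, if necessary, the intersection form is odd, and we may still assume that $D$ contains no section. By Gromov compactness, the exceptional class is represented by a $J$-holomorphic section $G$ together with $k\ge0$ fibres. Since $G\not\subset D$, we have $0\le D\cdot G=1-2k$. Hence $k=0$, and blowing down $G$ reduces us to the case $b_2=1$. \qed

\end{document}
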